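\documentclass[10pt,reqno,a4paper]{article}

\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\renewcommand{\S}{{\mathbb S}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mJ}{\mathcal{J}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\mY}{\mathcal{Y}}
\newcommand{\g}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\s}{\sigma}
\newcommand{\vt}{\vartheta}
\newcommand{\la}{\langle}
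\newcommand{\ra}{\rangle}
\newcommand{\pa}{\partial}
\newcommand{\grad}{\nabla}
\DeclareMathOperator{\dv}{div}

\title{A short proof of the bifurcation of rotating capillary drops\\
from multiple eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent
\textbf{Abstract.}
Baldi, La Manna and La Scala proved that, if $n$ modes of a spherical capillary drop
rotate with the same angular velocity, then at least $n$ orbits of rotating waves
bifurcate for each small value of the angular momentum.
We give a short, self-contained proof of their theorem.
Once the velocity potential is eliminated, the waves of angular momentum $a$
are critical points of a functional $E + a^2/(2K)$ of the shape alone.
After rescaling, this functional is a regular perturbation of an explicit one,
which has a sphere of critical points.
A single application of the implicit function theorem then leads
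to a rotation invariant function on that sphere.

\tableofcontents

\section{Introduction and main result}

An ideal incompressible liquid, held together by a surface tension $\s_0>0$
and filling a bounded region $\Om_t \subset \R^3$, moves according to
\[
\pa_t u + u \cdot \grad u + \grad p = 0, \quad \dv u = 0 \quad \text{in } \Om_t,
\qquad
p = \s_0 H, \quad V_t = \la u, \nu \ra \quad \text{on } \pa \Om_t .
\]
Here $u,p$ are the velocity and the pressure, while $\nu$, $H$, $V_t$ are
the outer unit normal, the sum of the principal curvatures and the normal velocity of $\pa\Om_t$.
This note is about irrotational motions whose profile turns around the $x_3$ axis
at a constant rate $\om$.

We use the formulation of \cite{BJL, BLL}.
The profile is the domain $\Om_\eta$ whose boundary is parametrized by
$\g(x) = (1+\eta(x))x$, $x \in \S^2$.
The velocity potential $\Phi$ is the harmonic function in $\Om_\eta$
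with $\Phi \circ \g = \beta$. Put
\[
G(\eta)\beta := \la \grad \Phi, \nu \ra \circ \g, \qquad
H(\eta) := H \circ \g, \qquad
J := \sqrt{(1+\eta)^2 + |\grad_{\S^2} \eta|^2}.
\]
Let $R(\vt)$, $\vt \in \T := \R/2\pi\Z$, be the rotation of angle $\vt$ around the $x_3$ axis,
let $\mJ x := (-x_2, x_1, 0)$ be its generator, and set
$\mT_\vt f := f \circ R(\vt)$, $\mM f := \la \mJ x, \grad_{\S^2} f \ra$.
A \emph{rotating traveling wave} is a solution $(\om,\eta,\beta)$ of
\begin{equation} \label{system}
\om \mM \eta = X_1(\eta,\beta), \qquad \om \mM \beta = X_2(\eta,\beta) + 2\s_0,
\end{equation}
where
\begin{align*}
X_1(\eta,\beta) & := \frac{J}{1+\eta}\, G(\eta)\beta, \\
X_2(\eta,\beta) & := \frac12 \Big( G(\eta)\beta
+ \frac{\la \grad_{\S^2}\beta, \grad_{\S^2}\eta \ra}{(1+\eta)J} \Big)^2
- \frac{|\grad_{\S^2}\beta|^2}{2(1+\eta)^2} - \s_0 H(\eta).
\end{align*}
Its \emph{angular momentum} is
\[
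\mI(\eta,\beta) := \int_{\S^2} (1+\eta)^2 (\mM\eta)\, \beta \, d\s .
\]
Both \eqref{system} and $\mI$ are invariant under $\mT_\vt$, so that solutions come in
\emph{orbits} $\{ (\mT_\vt \eta, \mT_\vt \beta) : \vt \in \T \}$.

Let $T := \{ (\ell,m) \in \Z^2 : |m| \leq \ell \}$.
Fix $(\ell_0,m_0) \in T$ with $\ell_0 \geq 2$ and $m_0 \neq 0$, and define
\[
\om_0 := \frac{\sqrt{\s_0 (\ell_0+2)(\ell_0-1)\ell_0}}{m_0},
\qquad
S := \{ (\ell,m) \in T : \s_0 (\ell+2)(\ell-1)\ell = \om_0^2 m^2 \}.
\]
Since $m^2 \leq \ell^2$, the set $S$ is finite. It consists of $(0,0)$, $(1,0)$ and
$(\ell_j, \pm m_j)$, $j = 1,\ldots,n$, where $\ell_j \geq 2$ and $m_j \geq 1$.
Thus it has $2n+2$ elements, with $n \geq 1$.
We give a new proof of the main theorem of Baldi, La Manna and La Scala
\cite[Theorem 1.1]{BLL}.

\begin{theorem} \label{thm:main}
Let $\om_0$ and $n$ be as above, and let $s>1$.
There are $a_0, C > 0$ with the following property.
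For each $a \in (0,a_0)$, system \eqref{system} has at least $n$ distinct orbits
of non spherical solutions satisfying
\begin{equation} \label{conclusion}
\mI(\eta,\beta) = \operatorname{sign}(m_0)\, a, \qquad
|\om - \om_0| + \| \eta \|_{H^{s+\frac32}(\S^2)} + \| \beta \|_{H^{s+1}(\S^2)} \leq C \sqrt a .
\end{equation}
For $n=1$, the orbit is generated by a solution $(\om,\eta,\beta)$
which is an analytic function of $a \in (0,a_0)$.
\end{theorem}

In \cite{BLL} the first condition in \eqref{conclusion} reads $\mI = a$,
with $\om_0 > 0$ understood.
The sign is forced, because the first equation in \eqref{system} and Green's formula give
$\om \mI = \int_{\Om_\eta} |\grad\Phi|^2 \geq 0$.
The map $(\om,\eta,\beta) \mapsto (-\om,\eta,-\beta)$ preserves \eqref{system}
and changes the sign of $\mI$. Hence \emph{from now on we assume $\om_0>0$}.

\bigskip

\emph{Sketch of the proof.}
For a given shape, the first equation in \eqref{system} is a linear Neumann problem for $\Phi$.
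We solve it in Section \ref{sec:variational}.
The second equation then becomes $\grad E = \frac12 \om^2 \grad K$,
where $E(\eta)$ is the potential energy and $\frac12 \om^2 K(\eta)$ is the kinetic energy,
and the angular momentum becomes $\mI = \om K$.
So $\mI = a$ means $\om = a/K(\eta)$, and we look for free critical points of
\begin{equation} \label{amended}
E(\eta) + \frac{a^2}{2K(\eta)} .
\end{equation}
The quadratic parts of $E$ and $K$ are diagonal on spherical harmonics
(Section \ref{sec:linearized}).
With $a = \e^2$ and $\eta = \e\xi$, the functional \eqref{amended} divided by $\e^2$
is analytic up to $\e=0$, where it has an ellipsoid $\Sigma \cong \S^{2n-1}$ of critical points.
In Section \ref{sec:reduction} we reduce the problem to a function on $\Sigma$,
and in Section \ref{sec:orbits} we count its critical orbits.

\medskip

\emph{Comparison with the original proof.}
The following steps of \cite{BLL} are no longer needed.
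\begin{itemize}
\item[-] In \cite{BLL} three implicit functions are built one on top of the other:
the solution of the range equation, the angular velocity as a function of the kernel variable,
and a diffeomorphism straightening the level sets of the angular momentum.
The second one is only Lipschitz at the origin, and its regularity has to be followed
through the rest of the argument.
Here $\om$ is given by a formula, $\mI = a$ holds identically,
and there is one implicit function, which is analytic.

\item[-] The two degenerate directions of the kernel are treated in \cite{BLL}
by constructing the action of translations on radial graphs
and computing Poisson brackets of prime integrals.
Here one direction disappears together with $\beta$,
and the other one is handled by an integration by parts.

\item[-] The Hamiltonian structure, the analyticity of the Dirichlet-Neumann operator
and the inversion of the linearized system are imported in \cite{BLL} from \cite{BJL}.
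We use none of them. Our tools are the Neumann problem on the ball,
the first variation of area, the implicit function theorem
and, for the final count, the Euler class.
\end{itemize}
Two ideas are kept from \cite{BLL}: the invariance under vertical translations
disposes of the last scalar equation, and the circle action gives the multiplicity.

\medskip

\emph{Related literature about the drop.}
Bifurcation from simple eigenvalues is due to Baldi, Julin and La Manna \cite{BJL}.
The proof in \cite{BLL}, which is the only earlier proof of Theorem \ref{thm:main} that we know,
adapts the method of Craig and Nicholls \cite{CN}.
The same method is applied to planar drops in \cite{LS1, LS2}
and to Stokes waves in \cite{BBMM, BBM}.

\medskip

\emph{Related literature about the method.}
The devices used below are classical; our contribution is to combine them for this problem.
The function $\chi$ of Section \ref{sec:variational} is the Stokes-Joukowsky potential
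of a liquid in a rotating cavity.
The functional \eqref{amended} is an amended potential in the sense of Routh and Smale.
Its analogue for solitary water waves was minimized by Buffoni \cite{Buffoni}
and by Buffoni, Groves, Sun and Wahl\'en \cite{BGSW}.
Section \ref{sec:reduction} is an instance of the perturbation
of a nondegenerate critical manifold, as in Weinstein \cite{Weinstein}
and Ambrosetti, Coti Zelati and Ekeland \cite{ACE}.
Lemma \ref{lem:count} is a textbook result \cite[Lemma 6.10]{MW}, which is quoted in \cite{BLL}.
For completeness we include a short proof, based on the usual cup-length argument
along a single gradient line (compare \cite{AH}).

\section{Notations and preliminaries}

\underline{Function spaces}.
Theorem \ref{thm:main} gets stronger as $s$ grows, so we take $s$ to be an integer, $s \geq 2$.
Let $B$ be the unit ball of $\R^3$, and let
\[
\mX := H^{s+\frac32}(\S^2), \qquad \mY := H^{s-\frac12}(\S^2), \qquad
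\| \cdot \| := \| \cdot \|_{\mX}.
\]
Then $\mX \subset C^2(\S^2)$, $H^{s+2}(B) \subset C^2(\overline B)$,
and $\mY$, $H^{s+1}(B)$ are Banach algebras.
We denote by $U$ a sufficiently small open ball of $\mX$ centered at $0$.
Gradients of functionals, orthogonality and projections refer to
the scalar product $\la \cdot, \cdot \ra_{L^2}$ of $L^2(\S^2)$.

\medskip

\noindent
\underline{Radial graphs}.
Points of $\overline \Om_\eta$ are called $y$.
At $y = \g(x)$, the normal, the area element and the curvature are
(see, e.g., \cite[Section 2]{BJL})
\begin{equation} \label{geometry}
\nu = \frac{(1+\eta)x - \grad_{\S^2}\eta}{J}, \qquad
dA = (1+\eta) J \, d\s, \qquad
H(\eta) = \frac2J - \frac{1}{1+\eta} \dv_{\S^2} \frac{\grad_{\S^2}\eta}{J}.
\end{equation}
In particular,
\begin{equation} \label{flux}
\la \mJ y, \nu \ra \, dA = - (1+\eta)^2 \mM\eta \, d\s ,
\end{equation}
and $H : U \to \mY$ is analytic, with $H(\eta) = 2 - (\Delta_{\S^2} + 2)\eta + O(\|\eta\|^2)$.
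Define
\[
E(\eta) := \s_0 \big( \mathrm{Area}(\pa\Om_\eta) - 2\, \mathrm{Volume}(\Om_\eta)
- \tfrac{4\pi}{3} \big),
\]
so that $E(0)=0$. The first variation formulas for area and volume,
applied to radial displacements and to translations, give
\begin{equation} \label{first.variation}
\grad E(\eta) = \s_0 (1+\eta)^2 (H(\eta) - 2), \qquad
\int_{\pa\Om_\eta} (H-2)\, \nu \, dA = 0 .
\end{equation}

\noindent
\underline{Spherical harmonics}.
Let $\ph_{\ell,m}$, $(\ell,m) \in T$, be the usual real orthonormal basis of $L^2(\S^2)$.
The function $\ph_{0,0}$ is constant, $\ph_{1,0}$ is a multiple of $x_3$, and
\[
-\Delta_{\S^2} \ph_{\ell,m} = \ell(\ell+1) \ph_{\ell,m}, \qquad
\mM \ph_{\ell,m} = - m \ph_{\ell,-m}.
\]
The operator $\mT_\vt$ fixes $\ph_{\ell,0}$ and, for $m \geq 1$,
it multiplies $\ph_{\ell,m} + i \ph_{\ell,-m}$ by $e^{im\vt}$.

\medskip

\noindent
\underline{The Neumann problem on the ball}.
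By elliptic regularity \cite[Chapter 5]{Taylor},
the map $u \mapsto (\Delta u, \la \grad u, x \ra|_{\S^2})$ is an isomorphism
\begin{equation} \label{iso}
\Big\{ u \in H^{s+2}(B) : \int_B u = 0 \Big\} \longrightarrow
\Big\{ (f,g) \in H^s(B) \times H^{s+\frac12}(\S^2) : \int_B f = \int_{\S^2} g \Big\}.
\end{equation}

\section{Variational formulation in terms of the shape}
\label{sec:variational}

Given $\eta \in U$, consider the Neumann problem
\begin{equation} \label{Neumann}
\Delta \chi = 0 \ \text{ in } \Om_\eta, \qquad
\la \grad\chi + \mJ y, \nu \ra = 0 \ \text{ on } \pa\Om_\eta .
\end{equation}
It determines $\chi$ up to a constant. Since $\dv (\mJ y) = 0$, its weak form is
\begin{equation} \label{weak}
\int_{\Om_\eta} \la \grad\chi + \mJ y, \grad\phi \ra \, dy = 0
\qquad \forall \phi \in H^1(\Om_\eta).
\end{equation}
We set $q := \frac12 |\grad\chi|^2 + \la \mJ y, \grad\chi \ra$ and
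\[
b(\eta) := \chi \circ \g, \qquad
Q(\eta) := q \circ \g, \qquad
K(\eta) := \int_{\Om_\eta} |\grad\chi|^2 \, dy .
\]
The rotations $R(\vt)$ are isometries commuting with $\mJ$,
hence $E$ and $K$ are $\mT_\vt$-invariant.

\begin{lemma} \label{lem:analytic}
For $\eta \in U$, problem \eqref{Neumann} has a solution $\chi \in C^2(\overline\Om_\eta)$.
With a suitable choice of the additive constant,
the maps $b : U \to \mX$, $Q : U \to \mY$, $K : U \to \R$ are analytic and vanish at $0$.
\end{lemma}

\begin{proof}
Let $\tilde\eta \in H^{s+2}(B)$ be the harmonic extension of $\eta$.
The map $\Gamma(x) := (1+\tilde\eta(x))x$ is $C^2$-close to the identity,
and it is a diffeomorphism of $\overline B$ onto $\overline\Om_\eta$.
The matrices $D\Gamma^{-1}$ and $P := (\det D\Gamma)\, D\Gamma^{-1} D\Gamma^{-T}$
are analytic functions of $\eta$ with entries in the algebra $H^{s+1}(B)$,
and they equal the identity at $\eta=0$.
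By \eqref{flux}, problem \eqref{Neumann} for $u := \chi \circ \Gamma$ reads
\begin{equation} \label{pullback}
\dv (P \grad u) = 0 \ \text{ in } B, \qquad
\la P \grad u, x \ra = (1+\eta)^2 \mM\eta \ \text{ on } \S^2 .
\end{equation}
By the divergence theorem, the left-hand sides define an operator
between the spaces in \eqref{iso}.
This operator is analytic in $\eta$ and invertible at $\eta = 0$,
so it has an inverse that is analytic in $\eta \in U$.
The datum $(1+\eta)^2 \mM\eta = \frac13 \mM [(1+\eta)^3] \in H^{s+\frac12}(\S^2)$ has zero mean.
Hence \eqref{pullback} has a unique solution $u(\eta) \in H^{s+2}(B)$ with zero mean,
which is analytic in $\eta$, and $u(0)=0$.
The lemma follows by taking products, traces and integrals,
because $b = u|_{\S^2}$, $(\grad\chi) \circ \Gamma = D\Gamma^{-T} \grad u$
and $K = \int_B \la P \grad u, \grad u \ra$.
\end{proof}

System \eqref{system} can now be replaced by one scalar equation. Define
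\begin{equation} \label{def.F}
\mF(\om,\eta) := (1+\eta)^2 \big\{ \s_0 (H(\eta) - 2) + \om^2 Q(\eta) \big\}.
\end{equation}

\begin{lemma} \label{lem:scalar}
If $\eta \in U$, $\mF(\om,\eta) = 0$ and $\beta := \om\, b(\eta)$, then $(\om,\eta,\beta)$
solves \eqref{system}, and $\mI(\eta,\beta) = \om K(\eta)$.
\end{lemma}

\begin{proof}
One has $\Phi = \om\chi$ and, by \eqref{flux} and \eqref{Neumann},
$\la \grad\chi, \nu \ra \, dA = (1+\eta)^2 \mM\eta \, d\s$.
This gives $X_1 = \om\mM\eta$, and also
$\mI = \om \int_{\pa\Om_\eta} \chi \la \grad\chi, \nu \ra \, dA = \om K$.

For the second equation, write $(\grad\Phi) \circ \g = \rho x + \zeta$ with $\la \zeta, x \ra = 0$,
and put $g := \grad_{\S^2}\eta / (1+\eta)$.
The chain rule and \eqref{geometry} give
\[
\grad_{\S^2}\beta = (1+\eta)(\zeta + \rho g), \qquad
X_1 = \sqrt{1+|g|^2}\; G(\eta)\beta = \rho - \la \zeta, g \ra .
\]
Thus the large bracket in $X_2$ equals $\rho \sqrt{1+|g|^2}$, and
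\begin{align*}
X_2 + \s_0 H(\eta)
& = \tfrac12 \rho^2 (1+|g|^2) - \tfrac12 |\zeta + \rho g|^2
= \rho X_1 - \tfrac12 |\grad\Phi|^2 \circ \g, \\
\mM\beta & = \rho\, \mM\eta + \la \mJ y, \grad\Phi \ra \circ \g .
\end{align*}
Since $X_1 = \om\mM\eta$, we get
$\om\mM\beta - X_2 - 2\s_0 = \om^2 Q(\eta) + \s_0 (H(\eta)-2) = 0$.
\end{proof}

\begin{lemma} \label{lem:gradient}
One has $\grad K(\eta) = -2(1+\eta)^2 Q(\eta)$. Therefore
$\mF(\om,\eta) = \grad E(\eta) - \frac12 \om^2 \grad K(\eta)$.
\end{lemma}

\begin{proof}
By \eqref{weak}, for all $\eta \in U$ and $\phi \in H^1(\Om_\eta)$,
\begin{equation} \label{square}
\tfrac12 K(\eta) + \int_{\Om_\eta} \big( \tfrac12 |\grad\phi|^2 + \la \mJ y, \grad\phi \ra \big) \, dy
= \tfrac12 \int_{\Om_\eta} |\grad\phi - \grad\chi|^2 \, dy .
\end{equation}
Fix $\eta \in U$ and $h \in \mX$. Extend the solution $\chi$ in $\Om_\eta$
to a $C^1$ function on $\R^3$, and extend $q$ accordingly.
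Apply \eqref{square} in the domain $\Om_{\eta+th}$, taking this extension as $\phi$.
We find that the function
\[
t \mapsto \tfrac12 K(\eta+th) + \int_{\S^2} \int_0^{1+\eta+th} q(rx)\, r^2 \, dr \, d\s
\]
is nonnegative for small $|t|$ and vanishes at $t=0$. So its derivative at $t=0$, which is
$\frac12 K'(\eta)[h] + \la (1+\eta)^2 Q(\eta), h \ra_{L^2}$, is zero.
\end{proof}

The next lemma shows that it is enough to solve $\mF=0$ up to a multiple of $x_3$.

\begin{lemma} \label{lem:vertical}
If $\eta \in U$ and $\mF(\om,\eta) = \mu x_3$ for some $\om, \mu \in \R$, then $\mu = 0$.
\end{lemma}

\begin{proof}
The field $\mJ y$ does not depend on $y_3$.
The divergence theorem and \eqref{weak} with $\phi = \pa_3 \chi$ give
\[
\int_{\pa\Om_\eta} q \, \nu_3 \, dA = \int_{\Om_\eta} \pa_3 q \, dy
= \int_{\Om_\eta} \la \grad\chi + \mJ y, \grad \pa_3\chi \ra \, dy = 0 .
\]
Together with \eqref{first.variation} and \eqref{geometry}, this yields
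\[
0 = \int_{\pa\Om_\eta} \big\{ \s_0 (H-2) + \om^2 q \big\} \nu_3 \, dA
= \mu \int_{\S^2} x_3 \Big( x_3 - \frac{(\grad_{\S^2}\eta)_3}{1+\eta} \Big) d\s .
\]
The last integral is $\frac{4\pi}{3} + O(\|\eta\|)$, which is positive because $U$ is small.
\end{proof}

\section{The linearized operator}
\label{sec:linearized}

Define two diagonal operators by
\[
\mA \ph_{\ell,m} := \s_0 (\ell+2)(\ell-1) \ph_{\ell,m}, \qquad
\mB \ph_{\ell,m} := \frac{m^2}{\ell} \ph_{\ell,m} \ \ (\ell \geq 1), \qquad
\mB \ph_{0,0} := 0 .
\]
Let $V$ be the span of $\ph_{\ell_j, \pm m_j}$, $j=1,\ldots,n$,
and define $W$ by the orthogonal decomposition
\begin{equation} \label{splitting}
L^2(\S^2) = V \oplus \R x_3 \oplus W .
\end{equation}
Note that $W$ contains the constants.
The projections $\Pi_V$, $\Pi_W$ commute with $\mA$, $\mB$ and $\mT_\vt$.

\begin{lemma} \label{lem:linear}
$(i)$ In $\mY$ one has $\grad E(\eta) = \mA\eta + O(\|\eta\|^2)$ and
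$\grad K(\eta) = 2\mB\eta + O(\|\eta\|^2)$.

$(ii)$ The operator $L := \mA - \om_0^2 \mB$ vanishes on $V$,
and it is an isomorphism of $W \cap \mX$ onto $W \cap \mY$.
\end{lemma}

\begin{proof}
$(i)$ The first formula follows from \eqref{first.variation},
since $\mA = -\s_0 (\Delta_{\S^2} + 2)$.
Differentiate \eqref{pullback} at $\eta = 0$ in the direction $h = \ph_{\ell,m}$.
As $u(0)=0$, the function $\dot u := u'(0)[h]$ is harmonic in $B$,
with normal derivative $\mM h$.
So $\dot u = \mM h / \ell$ on $\S^2$ if $\ell \geq 1$, and $\dot u = 0$ if $\ell=0$.
Hence $Q'(0)[h] = \la \mJ x, \grad \dot u \ra|_{\S^2} = -\mB h$,
and we conclude by Lemma \ref{lem:gradient}.

$(ii)$ The eigenvalue of $L$ on $\ph_{0,0}$ is $-2\s_0$.
For $\ell \geq 1$, the eigenvalue on $\ph_{\ell,m}$ is
$\s_0 (\ell+2)(\ell-1) - \om_0^2 m^2/\ell$.
It vanishes exactly when $(\ell,m) \in S$, that is, on $V \oplus \R x_3$,
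and it equals $\s_0 \ell^2 + O(\ell)$ uniformly in $|m| \leq \ell$.
So on $W$ the moduli of the eigenvalues are comparable to $1+\ell^2$.
\end{proof}

\section{Reduction to a sphere}
\label{sec:reduction}

Consider the ellipsoid
\[
\Sigma := \{ v \in V : \om_0 \la \mB v, v \ra_{L^2} = 1 \}.
\]
In the coordinates $z \in \CC^n$ defined by
\begin{equation} \label{coordinates}
v = \sum_{j=1}^n \Big( \frac{\ell_j}{\om_0 m_j^2} \Big)^{\frac12}
\operatorname{Re} \big[ z_j (\ph_{\ell_j,m_j} + i \ph_{\ell_j,-m_j}) \big],
\end{equation}
$\Sigma$ is the unit sphere $\S^{2n-1}$, and $\mT_\vt$ multiplies $z_j$ by $e^{i m_j \vt}$.

We rescale \eqref{amended} by $a = \e^2$, $\eta = \e\xi$. That is, we define
\begin{equation} \label{def.Psi}
\om(\e,\xi) := \frac{\e^2}{K(\e\xi)}, \qquad
\Psi_\e(\xi) := \frac{E(\e\xi)}{\e^2} + \frac{\e^2}{2K(\e\xi)} .
\end{equation}
The functional $\Psi_\e$ is $\mT_\vt$-invariant and, by Lemma \ref{lem:gradient},
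\begin{equation} \label{grad.Psi}
\grad\Psi_\e(\xi) = \e^{-1} \mF \big( \om(\e,\xi), \e\xi \big).
\end{equation}
By Lemma \ref{lem:linear}$(i)$, the power series of $E$ and $K$ begin with
$\frac12 \la \mA\eta,\eta \ra_{L^2}$ and $\la \mB\eta,\eta \ra_{L^2}$,
and the latter is positive on $\Sigma$.
Hence $\om(\e,\xi)$, $\Psi_\e(\xi)$ and $\grad\Psi_\e(\xi) \in \mY$ extend analytically
to a neighborhood of $\{0\} \times \Sigma$ in $\R \times \mX$, with
\begin{equation} \label{limit}
\om(0,\xi) = \frac{1}{\la \mB\xi,\xi \ra_{L^2}}, \qquad
\grad\Psi_0(\xi) = \mA\xi - \om(0,\xi)^2 \, \mB\xi .
\end{equation}

\begin{lemma} \label{lem:IFT}
There are $\e_0 > 0$ and an analytic map
\[
\xi(\e,v) = (1 + r(\e,v))\, v + w(\e,v), \qquad |\e| < \e_0, \quad v \in \Sigma,
\]
with $r(\e,v) \in (-1,1)$ and $w(\e,v) \in W \cap \mX$, such that
$\xi(0,v) = v$, $\xi(\e, \mT_\vt v) = \mT_\vt \xi(\e,v)$, and
\begin{equation} \label{normal.eq}
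\grad\Psi_\e(\xi(\e,v)) \perp \R v \oplus W .
\end{equation}
\end{lemma}

\begin{proof}
For $\xi = (1+r)v + w$, condition \eqref{normal.eq} is the equation $\mG = 0$, where
\[
\mG(\e,v;r,w) := \big( \la \grad\Psi_\e(\xi), v \ra_{L^2} , \ \Pi_W \grad\Psi_\e(\xi) \big)
\in \R \times (W \cap \mY).
\]
One has $\la \mB\xi,\xi \ra_{L^2} = (1+r)^2/\om_0 + \la \mB w, w \ra_{L^2}$ and $Lv=0$.
So, up to errors $O(r^2 + \|w\|^2)$, formula \eqref{limit} gives
\[
\om(0,\xi)^2 \simeq \om_0^2 (1-4r), \qquad
\grad\Psi_0(\xi) \simeq 4 r \om_0^2 \, \mB v + Lw, \qquad
\mG(0,v;r,w) \simeq (4\om_0 r, \, Lw).
\]
Thus $\mG(0,v;0,0) = 0$, and the differential of $\mG$ in $(r,w)$ at that point
is $\operatorname{diag}(4\om_0, L)$.
This is an isomorphism by Lemma \ref{lem:linear}$(ii)$, and it does not depend on $v$.
As $\Sigma$ is compact, the analytic implicit function theorem provides
$\e_0 > 0$ and $\delta \in (0,1)$ such that, for all $|\e| < \e_0$ and $v \in \Sigma$,
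the equation $\mG=0$ has exactly one solution with $|r| + \|w\| < \delta$.
This solution is analytic in $(\e,v)$ and it vanishes at $\e=0$.
Since $\Psi_\e$ is invariant and $\mT_\vt$ is an isometry of $L^2(\S^2)$ and of $\mX$,
if $(r,w)$ is the solution at $v$, then $(r, \mT_\vt w)$ is the solution at $\mT_\vt v$.
\end{proof}

The function $f_\e(v) := \Psi_\e(\xi(\e,v))$ is therefore analytic
and $\mT_\vt$-invariant on $\Sigma$.

\begin{lemma} \label{lem:critical}
Let $0 < \e < \e_0$, and let $v \in \Sigma$ be a critical point of $f_\e$. Then
\begin{equation} \label{solution}
\om := \om(\e, \xi(\e,v)), \qquad \eta := \e\, \xi(\e,v), \qquad \beta := \om\, b(\eta)
\end{equation}
is a solution of \eqref{system}, and $\mI(\eta,\beta) = \e^2$.
\end{lemma}

\begin{proof}
For $\tilde v$ tangent to $\Sigma$ at $v$, the derivative $\pa_v \xi [\tilde v]$
is $(1+r)\tilde v$ plus an element of $\R v \oplus W$. By \eqref{normal.eq},
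\[
0 = f_\e'(v)[\tilde v] = (1+r) \la \grad\Psi_\e(\xi), \tilde v \ra_{L^2} .
\]
So $\grad\Psi_\e(\xi)$ is orthogonal to $T_v\Sigma + \R v + W = V \oplus W$.
By \eqref{splitting} and \eqref{grad.Psi}, $\mF(\om,\eta)$ is a multiple of $x_3$,
and it vanishes by Lemma \ref{lem:vertical}.
Now apply Lemma \ref{lem:scalar}, noting that $\om K(\eta) = \e^2$ by \eqref{def.Psi}.
\end{proof}

\section{Critical orbits and conclusion of the proof}
\label{sec:orbits}

\begin{lemma} \label{lem:count}
Let $m_1, \ldots, m_n$ be positive integers, and let $\T$ act on $\S^{2n-1} \subset \CC^n$
by $z_j \mapsto e^{i m_j \vt} z_j$.
Every smooth invariant function $f : \S^{2n-1} \to \R$ has at least $n$ orbits of critical points.
\end{lemma}

\begin{proof}
We may assume that $n \geq 2$ and that there are finitely many critical orbits.
Let $N := m_1 \cdots m_n$. The action multiplies the polynomial
$p(z) := \sum_j c_j z_j^{N/m_j}$ by $e^{iN\vt}$.
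The vanishing of $p$ on a given orbit is a nontrivial linear condition on $(c_j) \in \CC^n$.
So we can choose the coefficients in such a way that the compact set
$Z := \{ z \in \S^{2n-1} : p(z) = 0 \}$ contains no critical point.
Let $\phi_t$ be the flow of $-\grad f$ for the round metric; it commutes with the action.

By compactness there is $\delta>0$ such that
$f(\phi_1 z) + \delta < f(z) < f(\phi_{-1} z) - \delta$ for all $z \in Z$.
On the set where the value of $f$ is at distance at least $\delta$ from all critical values,
$|\grad f|^2$ has a positive lower bound.
Since $f$ is bounded, there is $\tau > 2$ such that
no flow line stays in that set for all $t \in [1, \tau-1]$.
Hence, if both $z$ and $\phi_\tau z$ are in $Z$,
there are $t \in [1,\tau-1]$ and a critical value $c$ with
\begin{equation} \label{between}
f(\phi_\tau z) < f(\phi_t z) - \delta < c < f(\phi_t z) + \delta < f(z).
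\end{equation}

For $z \in \S^{2n-1}$, let $\kappa(z)$ be the unit vector in the direction of
$(z_1^{m_1}, \ldots, z_n^{m_n})$.
The functions $g_k := p \circ \phi_{k\tau} \circ \kappa$, $k = 0, \ldots, n-2$, satisfy
$g_k(e^{i\vt} z) = e^{iN\vt} g_k(z)$.
Together they form a section of the bundle $\mathcal O(N)^{\oplus (n-1)}$ over $\CC P^{n-1}$.
Its Euler number is $N^{n-1} \neq 0$, so the $g_k$ have a common zero.
In other words, there is a point $z_*$ such that
$z_*, \phi_\tau z_*, \ldots, \phi_{(n-2)\tau} z_*$ all belong to $Z$.
By \eqref{between}, $f$ has $n-2$ distinct critical values
between $f(\phi_{(n-2)\tau} z_*)$ and $f(z_*)$.
Two more are $\max f > f(z_*)$ and $\min f < f(\phi_{(n-2)\tau} z_*)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $a_0 := \e_0^2$, $a \in (0,a_0)$ and $\e := \sqrt a$.
By \eqref{coordinates} and Lemma \ref{lem:count}, $f_\e$ has at least $n$ critical orbits.
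By Lemma \ref{lem:critical}, each of them gives an orbit of solutions
of \eqref{system} with $\mI = a$.
These orbits are distinct: $\Pi_V \eta = \e(1+r)v$ is a positive multiple of $v$,
so $\eta$ determines $v \in \Sigma$, and $\mT_\vt \eta$ determines $\mT_\vt v$.

Formula \eqref{solution} defines an analytic map of $(\e,v) \in (-\e_0,\e_0) \times \Sigma$
into $\R \times \mX \times \mX$, which equals $(\om_0,0,0)$ at $\e=0$.
Since $\Sigma$ is compact, the estimate in \eqref{conclusion} follows, after decreasing $\e_0$.
In the same way $\eta = \e v + O(\e^2)$, uniformly in $v$. As $v$ has zero mean,
\[
\s_0 \la H(\eta), v \ra_{L^2} = \e \la \mA v, v \ra_{L^2} + O(\e^2) = \e \om_0 + O(\e^2) \neq 0
\]
if $\e_0$ is small. So $H(\eta)$ is not constant, and $\Om_\eta$ is not a ball.

Finally, if $n=1$, then $\Sigma$ is a single orbit, $f_\e$ is constant,
and every $v \in \Sigma$ is critical for every $\e$.
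For a fixed $v$, the solution \eqref{solution} is analytic in $\e = \sqrt a$,
hence in $a \in (0,a_0)$.
\end{proof}

\end{document}
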